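\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand\C{\mathbb C}\newcommand\F{\mathbb F}\newcommand\G{\mathbb G}
\newcommand\K{\mathbb K}\newcommand\PP{\mathbb P}\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}\newcommand\V{\mathbb V}\newcommand\Z{\mathbb Z}
\newcommand\cR{\mathcal R}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\del}{\backslash}

\title[Modular flats and matroids on the torus]{The foundation of matroids with a modular flat, and a counterexample on the torus}
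\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the foundation of a $3$-connected matroid with a modular flat $T$ of rank at least two is one of finitely many quotients of the foundation of $T$. Hence, over every finite field, the $3$-connected matroids with a full line have only finitely many foundations. We make this explicit for Fano-free quaternary matroids, and find exactly three foundations in the orientable case. Without a full line the picture is different: using a graph on the torus, we disprove the conjecture of Pendavingh and van Zwam on the matroids representable over all fields with at least four elements.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{foundation} $F_M$ of a matroid $M$ is a pasture whose morphisms to a pasture $P$ are the rescaling classes of $P$-representations of $M$. It therefore records the fields over which $M$ is representable, as well as the orientations and valuations of $M$. Baker, Lorscheid, Walsh and Zhang \cite[Theorem 3.1]{BLWZ} proved that if $T$ is a modular flat of both $M_1$ and $M_2$, then their generalized parallel connection has foundation $F_{M_1}\otimes_{F_T}F_{M_2}$. Here and below, $F_T$ is the foundation of the restriction to $T$. This formula leaves open what the two factors can be.

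That question is part of the problem of classifying foundations. The foundations of ternary matroids are known \cite{BL}, which refines Whittle's classification of ternary matroids by their fields of representability \cite{Whittle97}. The quaternary case is open, even for orientable matroids; see \cite{BJL,RS}.

Our first theorem says that a modular flat determines the foundation up to finitely many possibilities. It makes no assumption of representability.

\begin{thmA}\label{thmA}
For every matroid $T$ of rank at least two, there is a finite set $\cR_T\subseteq\Sym_3(F_T)$ with the following property. If $M$ is a $3$-connected matroid having $T$ as a modular flat, then the natural morphism $F_T\to F_M$ induces an isomorphism
\[
 F_T\sslash\gen{\cR}\ \cong\ F_M
\]
for some $\cR\subseteq\cR_T$. In particular, $F_T\to F_M$ is surjective, and only finitely many pastures occur as $F_M$.
\end{thmA}

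Recall that $M$ is \emph{rigid} if $F_M$ has just one morphism to the tropical hyperfield.

\begin{corA}\label{corB}
Let $T$ be a modular flat of rank at least two in a $3$-connected matroid $M$. Over any pasture, a rescaling class of $M$ is determined by its restriction to $T$. Thus $M$ has at most as many reorientation classes as $M|T$, and $M$ is rigid if $M|T$ is.
\end{corA}

\begin{corA}\label{corC}
For each $n$, the $3$-connected matroids having a modular line with at most $n$ points have only finitely many foundations. There is a constant $c(n)$ such that each representable matroid of this kind
\begin{enumerate}
\item is representable over a field with at most $c(n)$ elements, and
\item is representable in characteristic zero if it is representable in some characteristic larger than $c(n)$.
\end{enumerate}
\end{corA}

For every finite field $\F_q$, this applies to the $3$-connected $\F_q$-representable matroids that have a $(q+1)$-point line or are supersolvable.

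For $q=4$ we can be explicit. Let $\V$ be the foundation of a five-point line $L$. Given a subgroup $\Gamma$ of the alternating group $A_5$ on $L$ and a subset $Z\subseteq L$, let $\V(\Gamma,Z)$ be the quotient of $\V$ in which all cross ratios are made invariant under $\Gamma$, and the cross ratios of $L-z$ are made invariant under the even permutations of $L-z$ for each $z\in Z$. When $Z=\varnothing$ and $\Gamma$ has order $1$, $2$ or $10$, we obtain the $2$-regular partial field $\V$, the $2$-cyclotomic partial field $\K_2$ and the golden ratio partial field $\G$, respectively.

\begin{thmA}\label{thmD}
Let $M$ be a $3$-connected quaternary matroid with a five-point line and with no $F_7$- or $F_7^*$-minor. Then $F_M\cong\V(\Gamma,Z)$, where $\Gamma$ is generated by involutions and $Z$ is $\Gamma$-invariant.
\end{thmA}

\begin{corA}\label{corE}
Let $M$ be a $3$-connected quaternary matroid with a five-point line.
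\begin{enumerate}
\item If $M$ is representable over a field of characteristic other than two, then it is representable over $\C$.
\item The following are equivalent: $M$ is orientable; $M$ is $\R$-representable; $M$ is $\F_5$-representable; $F_M$ is $\V$, $\K_2$ or $\G$.
\item The following are equivalent: $M$ is representable over all fields with at least four elements; $M$ is representable over $\F_5$ and $\F_7$; $F_M$ is $\V$ or $\K_2$.
\end{enumerate}
\end{corA}

Part (2) contains, for this class, Brylawski's conjecture that orientable representable matroids are representable in characteristic zero. Morales \cite{Morales} has recently shown that it fails over $\F_{16}$.

Pendavingh and van Zwam \cite[Section 6]{PvZ} conjectured that a matroid is representable over all finite fields with at least four elements if and only if it is representable over the partial field
\[
 \PP_4\ =\ \big(\Q(\alpha),\ \gen{-1,\ \alpha,\ \alpha-1,\ \alpha+1,\ \alpha-2}\big).
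\]
Part (3) confirms this for $3$-connected matroids with a five-point line. In general it is false.

\begin{thmA}\label{thmF}
\begin{enumerate}
\item There is a matroid of rank $5$ on $11$ elements that is representable over every field with at least four elements, but not over $\PP_4$.
\item The $4$-connected matroids that are representable over all fields other than the finite prime fields have infinitely many foundations.
\end{enumerate}
\end{thmA}

Theorem \ref{thmA} and its corollaries are proved in Section \ref{sec:modular}, Theorem \ref{thmD} and Corollary \ref{corE} in Section \ref{sec:quaternary}, and Theorem \ref{thmF} in Section \ref{sec:torus}.

\begin{rem*}
The closest predecessors of Theorem \ref{thmA} are the following. Seymour \cite{Seymour} proved that a $3$-connected matroid with a modular triangle is binary, and Kapadia \cite{Kapadia} studied modular four-point lines. Geelen and Kapadia \cite{GK} proved that in a vertically $4$-connected matroid, a representation of a modular flat of rank at least three over a finite field extends uniquely. Their theorem asserts existence, which can fail for lines; ours covers lines and all pastures. Over partial fields, the uniqueness in Corollary \ref{corB} is in the spirit of the stabilizer and confinement theorems \cite{Whittle99,PvZb}. Our method of moving a minor next to a fixed set is related to \cite{Seymour,BC}. For matroids over a fixed finite field, Corollary \ref{corC}(2) would also follow from the well-quasi-ordering theorem announced in \cite{GGW14}, which we do not use.
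\end{rem*}

\begin{rem*}
We do not classify the foundations of all quaternary matroids, and we do not identify the partial field that should replace $\PP_4$. We also leave open which of the pastures $\V(\Gamma,Z)$ with $Z\neq\varnothing$ occur.
\end{rem*}

\section{Background on foundations and modular flats}

We follow \cite{Oxley} for matroids and \cite{BL,BLWZ} for pastures.

\subsection{Cross ratios}
Let $\{f_H\}$ be a modular system of $F_M$-hyperplane functions in the universal rescaling class of $M$. For hyperplanes $H,K$ and elements $u,v\notin H\cup K$, the \emph{generalized cross ratio}
\[
 \gen{H,K;u,v}\ =\ \frac{f_H(u)\,f_K(v)}{f_H(v)\,f_K(u)}\ \in\ F_M^\times
\]
is unchanged by rescaling. If $J$ is independent of size $r(M)-2$ and $a,b,c,d$ are distinct points of $M/J$, the universal cross ratio is
\[
 [a,b;c,d]_J\ =\ \gen{\cl(J\cup a),\cl(J\cup b);c,d}.
\]
It depends only on the four hyperplanes spanned by $J$ with $a,b,c,d$, and it is invariant under the double transpositions of $a,b,c,d$.

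An \emph{embedded minor} $N=M\del I/J$, with $I$ coindependent and $J$ independent, induces a morphism $F_N\to F_M$ that takes cross ratios to cross ratios. We call two embedded minors \emph{equivalent} if some isomorphism between them identifies these morphisms.

\begin{lemma}[{\cite[Propositions 2.7 and 2.8, Lemma 2.9]{BLWZ}}]\label{lem:restriction}
Let $X\subseteq E(M)$. Up to isomorphism, the representation of $M|X$ induced by a representation of $M$ does not depend on how $M|X$ is embedded as a minor. If $H\cap X$ is a hyperplane of $M|X$, then $f_H|_X$ is a multiple of its hyperplane function.
\end{lemma}

In particular, if $C$ is a circuit, $a,b\in C$ are distinct, and the hyperplanes $H$ and $K$ both contain $C-\{a,b\}$ but not $a$, then neither contains $b$, and
\begin{equation}\label{eq:circuit}
 f_H(a)/f_H(b)\ =\ f_K(a)/f_K(b).
\end{equation}

\subsection{Presentations of the foundation}

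\begin{thm}\label{thm:presentation}
Let $M$ be a matroid.
\begin{enumerate}
\item \textup{\cite[Theorem 4.21]{BL}} The pasture $F_M$ is generated over $\F_1^\pm$ by its universal cross ratios, subject to relations of the forms $c_1=c_2$, $c_1c_2c_3=\pm1$ and $c_1+c_2=1$, where each $c_i$ is a cross ratio or $1$.
\item \textup{\cite[Theorem B]{BLZ}} The pasture $F_M$ is the colimit of the foundations of the embedded minors of $M$ of types $U_{2,4}$, $U_{2,5}$, $U_{3,5}$, $C_5$, $C_5^*$, $U_{2,4}\oplus U_{1,2}$, $F_7$ and $F_7^*$.
\end{enumerate}
\end{thm}

Here $C_5$ is the series extension of $U_{2,4}$. The foundation of each of $C_5$, $C_5^*$ and $U_{2,4}\oplus U_{1,2}$ is that of any of its $U_{2,4}$-minors. By \cite{BLZ}, the foundation of $U_{2,5}$ is
\begin{equation}\label{eq:V}
 \V\ =\ \F_1^\pm\gen{x_i\mid i\in\Z/5}\sslash\gen{x_i+x_{i-1}x_{i+1}-1\mid i\in\Z/5}.
\end{equation}
The five relations come from the five $4$-subsets, and a dihedral subgroup of $A_5$ of order $10$ permutes the $x_i$. Duality identifies $F_{U_{3,5}}$ with $\V$, matching the cross ratios of $U_{3,5}/x$ with those of $U_{2,5}\del x$.

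The terms of three consecutive relations in \eqref{eq:V} generate all the $x_i$. By symmetry we obtain the following.

\begin{lemma}\label{lem:three}
Two morphisms $\V\to P$ are equal if they agree on the cross ratios of three of the five $4$-subsets.
\end{lemma}

\subsection{Facts about modular sets and connectivity}
A set $T\subseteq E(M)$ is \emph{modular} if $r(T)+r(F)=r(T\cap F)+r(T\cup F)$ for all flats $F$. Then every element of $\cl(T)-T$ is a loop or is parallel to an element of $T$. A \emph{$T$-minor} of $M$ is an embedded minor $M'$ with $T\subseteq E(M')$ and $M'|T=M|T$. The contracted set of a $T$-minor is skew to $T$, so $T$ remains modular. By Lemma \ref{lem:restriction}, the composite $F_T\to F_{M'}\to F_M$ is the natural morphism.

Let $\lambda(X)=r(X)+r(E-X)-r(M)=r(X)+r^*(X)-|X|$ be the connectivity function. We use Tutte's Linking Theorem in the following form \cite{GGW07}: for disjoint sets $A,B$, there is a minor $M'$ on $A\cup B$ with $M'|A=M|A$ and
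\[
 \lambda_{M'}(A)\ =\ \min\{\lambda_M(X)\mid A\subseteq X\subseteq E-B\}.
\]
We also use the following fact about a minor $M'$ of $M$:
\begin{equation}\label{eq:lambda}
 \text{if }\lambda_{M'}(Y)=\lambda_M(Y),\text{ then }\lambda_{M'}(W)=\lambda_M(W)\text{ for all }W\subseteq Y.
\end{equation}
Indeed, $r_M-r_{M'}$ and $r_M^*-r_{M'}^*$ are nonnegative and monotone on $E(M')$.

\begin{lemma}\label{lem:twosep}
Let $(X,Y)$ be a partition of $E(M)$ with $\lambda_M(Y)\le1$. Let $M'$ be an embedded minor with $Y\subseteq E(M')$ and $\lambda_{M'}(Y)=\lambda_M(Y)$. Let $N$ be a connected embedded minor of $M$ with $|E(N)|\ge2$ and $|E(N)\cap X|\le1$. Then $N$ is equivalent to an embedded minor $N'$ of $M'$ with $E(N')\cap Y=E(N)\cap Y$.
\end{lemma}

\begin{proof}
If $\lambda_M(Y)=0$, then $N$ is a minor of $M|Y$ and Lemma \ref{lem:restriction} applies. Suppose $\lambda_M(Y)=1$, and let $\Delta$ be a universal Grassmann--Pl\"ucker function. A basis $B_X\cup B_Y$ of $M$ has $|B_X|=r(X)$ or $|B_X|=r(X)-1$. The bases of these two kinds are the bases of $M|X\oplus M/X$ and of $M/Y\oplus M|Y$. By Lemma \ref{lem:restriction}, $\Delta$ factors as $a(B_X)b(B_Y)$ on the first kind and as $a'(B_X)b'(B_Y)$ on the second.

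Consider the embedded minors on a set $Y\cup x$, with $x\in X$, in which $\lambda(Y)=1$. The function induced on any one of them is a multiple of $b$ on the bases containing $x$, and a multiple of $b'$ on the others. So they are all equivalent. One of them is a minor of $M'$: extend a basis of $M'/Y$ by an element $x$ to a basis of $M'\del Y$, contract the former basis, and delete everything else outside $Y\cup x$.

If $N$ meets $X$, then $N$ is a minor of one of these minors, because $N$ is connected. Otherwise $N$ is a minor of $M/X$ or $M|Y$, with its function $b$ or $b'$, and these arise by contracting or deleting $x$.
\end{proof}

\section{The foundation of a matroid with a modular flat}\label{sec:modular}

We first move a given minor next to the modular flat. Let $T$ be a modular set of $M$ with $M|T$ simple. We call an embedded minor $N$ \emph{linked} if $\lambda_M(W)\ge2$ for every $W\subseteq E(M)-T$ containing at least two elements of $N$. If $M$ is $3$-connected and $|T|\ge2$, then every embedded minor is linked.

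\begin{prop}\label{prop:move}
Let $N$ be a linked $3$-connected embedded minor of $M$ with at least four elements. Then $N$ is equivalent to a linked embedded minor $N'$ of a $T$-minor $M'$, such that $T$ is a flat of $M'$ and $E(M')=T\cup E(N')$.
\end{prop}

\begin{proof}
We use induction on $|E(M)|$. Suppose first that $e\in\cl(T)-T$. If $e$ is a loop, delete it. Otherwise $e$ is parallel to some $t\in T$, and Lemma \ref{lem:twosep} with $X=\{e,t\}$ moves $N$ into $M\del e$, where it is still linked. So we may assume that $T$ is a flat.

We may also assume that there is an element $e\notin T\cup E(N)$. Let $M\circ e$ be whichever of $M/e$ and $M\del e$ occurs in the embedding of $N$. It is a $T$-minor, so we are done by induction if $N$ is linked in it. Otherwise there is a partition $(X,Y)$ of $E(M)-e$ with
\[
 T\subseteq X,\qquad |E(N)\cap Y|\ge2,\qquad \lambda_{M\circ e}(X)\le1.
\]
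Since $N$ is $3$-connected, $|E(N)\cap X|\le1$. Removing one element lowers $\lambda$ by at most one, and $N$ is linked in $M$. Hence $\lambda_{M\circ e}(Y)=1$ and $\lambda_M(Y)=\lambda_M(Y\cup e)=2$.

\textbf{Case 1:} $X\neq T$.
Every set between $T$ and $X$ has connectivity at least two, as $N$ is linked. The Linking Theorem gives a $T$-minor $M_1$ on $T\cup Y\cup e$ with $\lambda_{M_1}(Y\cup e)=2$. Then $\lambda_{M_1\circ e}(Y)$ is at least $1$, and it is at most $\lambda_{M\circ e}(Y)=1$. By Lemma \ref{lem:twosep}, $N$ is equivalent to an embedded minor of $M_1\circ e$ with the same elements in $Y$. By \eqref{eq:lambda}, this minor is linked in $M_1$, and we apply induction.

\textbf{Case 2:} $X=T$.
Since $e\notin\cl(T)$, we have $\lambda_{M/e}(T)=\lambda_M(T)=2$. So $M\circ e=M\del e$, and the drop in $\lambda(T)$ means that $e\notin\cl(Y)$. By modularity, $T\cap\cl(Y)$ has rank $\lambda_{M\del e}(T)=1$; let $p$ be its element. In the restriction $M|(Y\cup p)$ we have $\lambda(Y)=1$. By Lemma \ref{lem:twosep}, $N$ is therefore equivalent to an embedded minor of this restriction.

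As $e\notin\cl(Y\cup p)$, this restriction is also a restriction of $M/e$. By Lemma \ref{lem:restriction}, it induces the same morphism to $F_M$ in either embedding. Finally $\lambda_{M/e}(Y)=2=\lambda_M(Y)$, so by \eqref{eq:lambda} the new minor is linked in $M/e$. We apply induction once more.
\end{proof}

The next lemma computes cross ratios in the two configurations that will remain.

\begin{lemma}\label{lem:identities}
Let $T$ be a modular flat of a matroid $M$, with $M|T$ simple.
\begin{enumerate}
\item Suppose that $T$ is a hyperplane and that $x,y,z\notin T$ are independent. Let $u,v,w$ be the points of $T$ on the lines $xy$, $xz$, $yz$. Let $H$ be a hyperplane containing $x$ but neither $y$ nor $z$. Then there is a hyperplane $K$ containing $w$ with
\[
 \gen{H,T;y,z}\ =\ \gen{H,K;u,v}.
\]
\item Suppose that $M/T\cong U_{2,4}$ and that its ground set $S=\{x_1,\dots,x_4\}$ is independent in $M$. Then $\cl(S-x_i)$ meets $T$ in a single point $p_i$, and the $p_i$ are distinct. There are hyperplanes $K_1\ni p_1$ and $K_2\ni p_2$ with
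\[
 \gen{\cl(T\cup x_1),\cl(T\cup x_2);x_3,x_4}\ =\ \gen{K_1,K_2;p_3,p_4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The points $u,v,w$ exist by modularity. Since $x,y,z$ are independent, there is a hyperplane $K$ containing $x$ and $w$ but not $y$. It does not contain $z$. Applying \eqref{eq:circuit} to the circuits $\{x,y,u\}$, $\{x,z,v\}$ and $\{y,z,w\}$ gives
\[
 \frac{f_H(y)}{f_H(u)}=\frac{f_K(y)}{f_K(u)},\qquad
 \frac{f_H(z)}{f_H(v)}=\frac{f_K(z)}{f_K(v)},\qquad
 \frac{f_T(y)}{f_T(z)}=\frac{f_K(y)}{f_K(z)}.
\]
Substituting these into $\gen{H,T;y,z}$ proves the claim.

(2) Modularity gives the points $p_i$. Every pair in $S$ is skew to $T$, so $C_i=(S-x_i)\cup p_i$ is a circuit. As $S$ is independent, the $p_i$ are distinct. For $i=1,2$ we have $p_i\ne p_4$, and so $x_3\notin\cl(\{x_1,x_2,p_i\})$. Choose a hyperplane $K_i$ containing $x_1,x_2,p_i$ but not $x_3$. By \eqref{eq:circuit} for $C_2$ and $C_1$, the left-hand side equals $\gen{K_2,K_1;x_3,x_4}$. By \eqref{eq:circuit} for $C_4$ and $C_3$, this equals $\gen{K_2,K_1;p_4,p_3}=\gen{K_1,K_2;p_3,p_4}$.
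\end{proof}

In both parts, the hyperplanes on the right-hand side do not contain $T$. By modularity they meet $T$ in hyperplanes of $M|T$. By Lemma \ref{lem:restriction}, the right-hand sides are thus images of generalized cross ratios of $M|T$.

Let $\Sigma_T\subseteq F_T^\times$ be the set of quotients of two generalized cross ratios of $M|T$. It is finite, is closed under inversion, and contains $1$ and all cross ratios of $M|T$.

\begin{prop}\label{prop:sigma}
If $M$ is $3$-connected and $T$ is a modular flat of rank at least two, then every universal cross ratio of $M$ is the image of an element of $\Sigma_T$.
\end{prop}

\begin{proof}
Degenerate cross ratios equal $1$. Any other cross ratio comes from an embedded minor $N\cong U_{2,4}$. By Proposition \ref{prop:move}, we may replace $M$ by a $T$-minor with ground set $T\cup S$, where $S=E(N)-T$, in which $T$ is a flat and $N$ is linked. The contracted set $J$ of $N$ then lies in $T$, so $\rho=r(M)-r(T)\le2$.

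If $\rho=0$, then $N$ is a minor of $M|T$. If $\rho=2$, then $N=M/T$ and $2\le\lambda(S)=r(S)-2$, so Lemma \ref{lem:identities}(2) applies.

Let $\rho=1$. Then $T$ is one of the hyperplanes containing $J$, so $|S|\ge3$. Also $2\le\lambda(S)=r(S)-1$. If $|S|=3$, then $S$ is independent. A double transposition moves the element of $N$ in $T$ to the second position, and Lemma \ref{lem:identities}(1) applies.

If $|S|=4$, then $S$ has at most one dependent triple. After a double transposition, our cross ratio is $[x_1,x_2;x_3,x_4]_J$ with every triple containing $x_4$ independent. With $H_i=\cl(J\cup x_i)$, it equals
\[
 \gen{H_1,T;x_3,x_4}\,/\,\gen{H_2,T;x_3,x_4},
\]
and Lemma \ref{lem:identities}(1) applies to both terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\cR_T$ consist of all $s_1s_2s_3\pm1$ and $s_1+s_2-1$ with $s_i\in\Sigma_T$. Let $\cR$ consist of those members that $\iota:F_T\to F_M$ takes to null sums, and put $Q=F_T\sslash\gen{\cR}$. Then $\iota$ induces a morphism $\bar\iota:Q\to F_M$.

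For each cross ratio $c$ of $M$, use Proposition \ref{prop:sigma} to choose $s(c)\in\Sigma_T$ with $\iota(s(c))=c$. Replacing each $c$ by $s(c)$ turns every relation in Theorem \ref{thm:presentation}(1) into a relation imposed by $\cR$; for $c_1=c_2$, use $s(c_1)s(c_2)^{-1}-1$. So $s$ defines a morphism $\sigma:F_M\to Q$ with $\bar\iota\circ\sigma=\mathrm{id}$.

If $c$ is a cross ratio of $T$, then $s(\iota(c))c^{-1}-1\in\cR$, so $\sigma\circ\bar\iota$ fixes the class of $c$. These classes generate $Q^\times$ together with $-1$. Hence $\sigma\circ\bar\iota=\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{corB} and \ref{corC}]
As $F_T\to F_M$ is surjective, $\Hom(F_M,P)\to\Hom(F_T,P)$ is injective for every $P$. This gives Corollary \ref{corB}.

The finiteness in Corollary \ref{corC} is Theorem \ref{thmA} for $T=U_{2,m}$ with $m\le n$. A representable matroid is representable over a finite field, and a matroid representable in infinitely many characteristics is representable in characteristic zero \cite[Section 6.8]{Oxley}. Applying this to one matroid for each of the finitely many foundations gives $c(n)$.
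\end{proof}

\begin{rem}
If $T$ is a line, each case in the proof of Proposition \ref{prop:sigma} exhibits four distinct points of $T$. For a triangle this recovers Seymour's theorem.
\end{rem}

\section{The foundation of a quaternary matroid with a five-point line}\label{sec:quaternary}

Throughout this section, $M$ is as in Theorem \ref{thmD}. Its five-point line $L$ is modular, being a full line of the ambient projective space over $\F_4$. Let $\iota:\V=F_L\to F_M$ be the natural morphism.

An ordering $(a,b,c,d)$ of an embedded $U_{2,4}$-minor defines a morphism $F_{U_{2,4}}\to F_M$. We write $\approx$ between two ordered quadruples if these morphisms agree, and we indicate contracted elements by a subscript when needed. A quadruple is $\approx$ to its images under double transpositions; we use this without comment.

A \emph{plane} is an $L$-minor of rank three. Its elements outside $\cl(L)$ are \emph{affine}. If $x$ is affine, $xy$ denotes the point of $L$ on the line through $x$ and $y$. In any $L$-minor, $\tr(A)$ denotes the point $L\cap\cl(A)$, when this is a single point. We have three rules.
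\begin{enumerate}
\item[(I)] In a plane, if $x$ is affine, then $(a,b,c,d)_x\approx(xa,xb,xc,xd)$.
\item[(II)] In a plane, let $p,q\in L$ be distinct, and let $x,y,z$ be non-collinear affine points on distinct lines through $p$. Then $(q,x,y,z)_p\approx(p,yz,xz,xy)$.
\item[(III)] In an $L$-minor of rank four, let $S=\{x_1,\dots,x_4\}$ be independent, with distinct images after contracting $L$. Then $(x_1,x_2,x_3,x_4)_L\approx(p_1,p_2,p_3,p_4)$, where $p_i=\tr(S-x_i)$.
\end{enumerate}
Rule (I) holds by Lemma \ref{lem:restriction}, since both quadruples describe the same four lines through $x$. Rules (II) and (III) are Lemma \ref{lem:identities} with $T=L$. The configuration in (III) is the matroid $\Theta_4$ of the segment-cosegment exchange.

\begin{lemma}\label{lem:involution}
Let $\tau\in A_5$ be an involution. If some quadruple of $L$ containing the fixed point of $\tau$ is $\approx$ to its image under $\tau$, then $\iota\circ\tau=\iota$.
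\end{lemma}

\begin{proof}
The two morphisms agree on this $4$-subset, on its image, and on the complement of the fixed point. These three subsets are distinct, so Lemma \ref{lem:three} applies.
\end{proof}

A \emph{quadrangle} is a set of four affine points of a plane, no three collinear.

\begin{lemma}\label{lem:quadrangle}
The six sides of a quadrangle meet $L$ in all five of its points. If $\tau$ is the involution of $L$ exchanging the points on opposite sides, then $\iota\circ\tau=\iota$.
\end{lemma}

\begin{proof}
Only opposite sides can meet on $L$. If two pairs did, then so would the third, because the characteristic is two, and we would have an $F_7$-minor. So exactly one pair meets on $L$, and the first claim follows.

Label the vertices so that $x_1x_2=x_3x_4=d$. Put $p=x_1x_3$, $p'=x_2x_4$, $s=x_1x_4$ and $s'=x_2x_3$. The points $x_1$ and $x_3$ lie on the same line through $p$, so (II) gives
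\[
 (p,p',s,d)\approx(d,x_1,x_2,x_4)_p\approx(d,x_3,x_2,x_4)_p\approx(p,p',d,s')\approx(p',p,s',d).
\]
Now apply Lemma \ref{lem:involution}.
\end{proof}

Call an embedded minor $N$ of type $U_{2,4}$, $U_{2,5}$ or $U_{3,5}$ \emph{aligned} if there is an injection $\pi:E(N)\to L$ such that every quadruple of $N$ is $\approx$ to its image. For $U_{3,5}$, the fifth element is understood to be contracted. By Lemma \ref{lem:three}, for a five-element minor it suffices to check three of the $4$-subsets.

\begin{prop}\label{prop:aligned}
Every embedded minor $N$ of $M$ of type $U_{2,4}$, $U_{2,5}$ or $U_{3,5}$ is aligned.
\end{prop}

\begin{proof}
By Proposition \ref{prop:move}, we may work in an $L$-minor $M'$ on $L\cup S$, where $S=E(N)-L$ and $L$ is a flat. The contracted set $J$ lies in $L$, and $\lambda(S)\ge2$ if $|S|\ge2$. If $r(M')=2$ there is nothing to prove.

One configuration occurs twice, so we treat it first.

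\emph{The pentagonal configuration.} Suppose that $|S|=5$ and that $\chi$ is a proper edge-colouring of the complete graph on $S$ by the points of $L$. Suppose also that, whenever $S=\{m,a,b,c,d\}$,
\begin{itemize}
\item the quadruple $(a,b,c,d)$ of $N$ is $\approx$ to $(\chi(ma),\chi(mb),\chi(mc),\chi(md))$, and
\item $S-m$ is a quadrangle in some plane, and the opposite sides $ab$ and $cd$ meet $L$ in $\chi(ab)$ and $\chi(cd)$, in some order.
\end{itemize}
A proper $5$-edge-colouring of $K_5$ is unique up to isomorphism. We may therefore label both $S$ and $L$ by $\Z/5$ so that $\chi(ab)=a+b$. By Lemma \ref{lem:quadrangle}, $\iota$ is invariant under $z\mapsto-m-z$ for every $m$, and hence under all translations. By the first condition, the identity of $\Z/5$ aligns $N$.

\textbf{Case 1:} $N\cong U_{2,5}$ and $J=\{p\}$.
The plane $M'$ has at most five lines through $p$, and $L$ is one of them. So $N$ consists of a point $q\in L$ and four affine points, no two collinear with $p$. By Lemma \ref{lem:quadrangle}, they do not form a quadrangle. Since $\lambda(S)\ge2$, they are not all collinear. Thus $S=\{x_1,x_2,x_3,y\}$, where the $x_i$ lie on a line meeting $L$ in a point $d$, and $y$ is off this line. Put $s_i=x_iy$. By (II),
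\[
 (q,y,x_i,x_j)_p\approx(p,d,s_j,s_i)\approx(d,p,s_i,s_j).
\]
So $q\mapsto d$, $y\mapsto p$, $x_i\mapsto s_i$ aligns $N$.

\textbf{Case 2:} $N\cong U_{2,5}$ and $|J|=2$.
Here $|S|=5$, and $\lambda(S)\ge2$ gives $r(S)=4$. So $S$ contains a unique circuit $C$, and $|C|\ge3$.

If $C=\{x_1,x_2,x_3\}$ and $S-C=\{y,z\}$, put $s_i=\tr(\{x_i,y,z\})$. By (III),
\[
 (x_i,x_j,y,z)_L\approx(s_i,s_j,\tr(C\cup y),\tr(C\cup z)).
\]
So $x_i\mapsto s_i$, $y\mapsto\tr(C\cup y)$, $z\mapsto\tr(C\cup z)$ aligns $N$.

If $C=S-z$, then $C$ is a quadrangle in the plane $M'/z$. None of its sides contains $\tr(C)$, because every pair in $S$ is skew to $L$ in $M'$. This contradicts Lemma \ref{lem:quadrangle}.

If $C=S$, put $\chi(ab)=\tr(S-\{a,b\})$. Rule (III) and the planes $M'/m$ show that this is the pentagonal configuration.

\textbf{Case 3:} $N\cong U_{3,5}$ and $J=\varnothing$.
At most two elements of $N$ lie on $L$. If none does, then $\chi(ab)=ab$ gives the pentagonal configuration, by (I). If exactly one does, the other four form a quadrangle whose sides avoid it, contrary to Lemma \ref{lem:quadrangle}. If $q,q'$ lie on $L$ and $S=\{x,y,z\}$, then (I) gives
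\[
 (y,z,q,q')_x\approx(xy,xz,q,q')\approx(xz,xy,q',q),
\]
and likewise for $y$ and $z$. So $N$ is aligned by exchanging $q$ with $q'$ and sending each vertex of the triangle $S$ to the point of $L$ on the opposite side. This case did not use that $N$ is linked.

\textbf{Case 4:} $N\cong U_{3,5}$ and $J=\{p\}$.
Now $r(M')=4$ and $|S|\ge4$, and $\lambda(S)\ge2$ gives $r(S)=4$.

Suppose that $N$ contains some $q\in L$, so that $S=\{x_1,\dots,x_4\}$. Put $p_i=\tr(S-x_i)$. Rule (II) in $M'/x_4$ gives $(q,x_1,x_2,x_3)_{p,x_4}\approx(p,p_1,p_2,p_3)$, and likewise for the other $x_i$. So $q\mapsto p$, $x_i\mapsto p_i$ aligns $N$.

Otherwise $|S|=5$. The dual of $M'|(S\cup p)$ is a loopless quaternary extension of $U_{2,5}$ of rank two. Hence $p$ is in series with some $z\in S$ in $M'|(S\cup p)$. By Lemma \ref{lem:twosep}, $N$ is equivalent to a restriction of the plane $M'/z$. After replacing elements by parallel elements of $L$ where possible, we are in Case 3.

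\textbf{Case 5:} $N\cong U_{3,5}$ and $|J|=2$.
Here $r(M')=5$, and $\lambda(S)\ge2$ shows that $S$ is independent. Rule (III) in the matroids $M'/x$, for $x\in S$, shows that $x\mapsto\tr(S-x)$ aligns $N$.

\textbf{Case 6:} $N\cong U_{2,4}$.
If $|J|=2$, then $S$ is independent and (III) applies. If $J=\{p\}$, then $r(S)=3$. For $|S|=3$, rule (II) applies. For $|S|=4$, adding a point of $L-p$ to $N$ puts us in Case 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $Q$ be the quotient of $\V$ that identifies the corresponding cross ratios of any two quadruples of $L$ related by $\approx$. Then $\iota$ induces a morphism $Q\to F_M$.

Let $N$ be one of the embedded minors in Theorem \ref{thm:presentation}(2). Since $F_7$ and $F_7^*$ do not occur, Proposition \ref{prop:aligned} lifts $F_N\to F_M$ to a morphism $F_N\to\V$ that takes quadruples to quadruples. By the definition of $Q$, any two such lifts agree in $Q$ on a common $U_{2,4}$-minor. They therefore define a morphism $F_M\to Q$. It is inverse to $Q\to F_M$, because $L$ is itself one of these minors.

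Let $\Gamma$ be generated by the involutions $\tau\in A_5$ with $\iota\circ\tau=\iota$. Let $Z$ consist of those $z$ for which all even reorderings of a quadruple on $L-z$ are $\approx$ to each other. Then $Z$ is $\Gamma$-invariant, and it remains to show that $Q=\V(\Gamma,Z)$.

Let $\mathbf a\approx\mathbf b$ be quadruples of $L$, omitting $i$ and $j$ respectively. Their cross ratios agree in a representation over $\F_4$. As $\mathrm{PGL}_2(\F_4)=A_5$, we have $\mathbf b=g\mathbf a$ for some $g\in A_5$. Let $K$ be the Klein four-group of $L-i$. If $i=j$, then either $g\in K$ and the relation is trivial, or $i\in Z$.

If $i\ne j$, the twelve even permutations taking $i$ to $j$ form three cosets of $K$. The three involutions in $A_5$ exchanging $i$ and $j$ lie in different cosets, since the product of two of them is a $3$-cycle. So we may take $g$ to be one of these involutions. Then $g\in\Gamma$ by Lemma \ref{lem:involution}.
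\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
Each of the conditions on $M$ excludes $F_7$ and $F_7^*$, so we may take $\Gamma$ and $Z$ as above. A morphism from $\V(\Gamma,Z)$ to a field $k$ is a configuration of five points in $\PP^1(k)$, up to projective equivalence, with two properties. First, $\Gamma$ acts by projectivities. Second, for $z\in Z$ the cross ratios of $L-z$ are roots of $x^2-x+1$.

(1) Let $\operatorname{char}k\ne2$. A Klein four-group in $\mathrm{PGL}_2(k)$ has no fixed point, so $\Gamma$ contains none. As $\Gamma$ is generated by involutions, it has order $1$, $2$, $6$ or $10$.

If $|Z|\ge2$, the configuration is $\{0,1,\infty,\zeta,\zeta^{-1}\}$, where $\zeta\neq\zeta^{-1}$ are the roots of $x^2-x+1$. Omitting $0$ leaves the cross ratio $(\zeta-1)/(\zeta^{-1}-1)=-\zeta$, which is not a root; the same holds for $1$ and $\infty$. So $|Z|=2$, and $\Gamma$ lies in the stabilizer $S_3$ of $Z$. The same configuration over $\C$ then has both properties. It also has both if $Z=\varnothing$ and $|\Gamma|=6$.

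If $|Z|=1$, then $\Gamma$ fixes a point, so $|\Gamma|\le2$. Take $\{0,\infty,1,\alpha,\alpha^2\}$ with $\alpha$ a primitive twelfth root of unity, the involution $x\mapsto\alpha^2/x$, and $Z=\{\alpha\}$. In the remaining cases $Z=\varnothing$ and $\Gamma$ lies in a dihedral group of order $10$, and a regular pentagon has both properties.

(2) A reorientation class of $U_{2,5}$ is a cyclic order up to reversal. If $M$ is orientable, $\Gamma$ preserves such an order. Also $Z=\varnothing$, since no $3$-cycle preserves a cyclic order of four points. If $M$ is $\F_5$-representable, then $Z=\varnothing$ because $x^2-x+1$ has no root in $\F_5$. Moreover, $\Gamma$ is then generated by involutions of the affine group of $\F_5$.

In both cases $\Gamma$ lies in a dihedral group of order $10$, so it has order $1$, $2$ or $10$. Imposing $x_i=x_{-i}$ in \eqref{eq:V} gives $\K_2$, with $x_1=\alpha$, $x_2=(1+\alpha)^{-1}$ and $x_0=1-\alpha^2$. Identifying all the $x_i$ gives $\G=\F_1^\pm\gen{x}\sslash\gen{x+x^2-1}$. Conversely, $\V$, $\K_2$ and $\G$ all map to $\R$ and to $\F_5$.

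(3) The pastures $\V$ and $\K_2$ map to every field with at least four elements, whereas $x^2+x-1$ has no root in $\F_7$. Now apply (2).
\end{proof}

\begin{rem}
All three foundations in Corollary \ref{corE}(2) occur. The line itself gives $\V$. Now add the affine points $(0,0)$, $(1,0)$, $(0,1)$, $(c,1)$ to the five points at infinity on their sides. We obtain the same matroid for $c=3\in\Q$ as for $c\in\F_4-\F_2$. Its foundation is $\K_2$: Lemma \ref{lem:quadrangle} rules out $\V$, and $\G$ does not map to $\Q$. Gluing two copies along $L$, with involutions that generate a group of order $10$, gives $\G$ by \cite[Theorem 3.1]{BLWZ}.
\end{rem}

\section{Matroids on the torus}\label{sec:torus}

Let $G$ be a $2$-connected graph embedded in the torus so that every face is a disc bounded by a cycle. The induced map $h:H_1(G,\Z)\to\Z^2$ to the homology of the torus is surjective, and its kernel is generated by the face boundaries. Let $S_G$ be the set of nonzero classes of oriented cycles of $G$. A simple closed curve on the torus has zero or primitive class, so $S_G$ consists of primitive vectors.

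Let $A$ be the signed incidence matrix of $G$ with one row deleted. Given a ring $R$ and an additive map $\psi:\Z^2\to R$, choose a row vector $g\in R^{E(G)}$ that restricts to $\psi\circ h$ on $H_1(G,\Z)$. Put
\[
 A_\psi\ =\ \begin{pmatrix}1&g\\0&A\end{pmatrix},
\]
and call the first column $t$. The maximal minor on $t$ and a spanning tree is $\pm1$. The maximal minor on a connected spanning subgraph with a unique cycle $C$ is $\pm\psi(h(C))$. All other maximal minors vanish. Let $M_G$ be the matroid of $A_\psi$ for an injective map $\psi:\Z^2\to\R$.

This is Zaslavsky's extended lift matroid \cite{Zaslavsky} for the class of contractible cycles. Lift matroids of graphs on the torus appear in \cite{Slilaty}. The next proposition is an instance of the correspondence between representations and gain functions \cite{FS}; we include the short proof.

\begin{prop}\label{prop:torus}
Let $P=(R,\Gamma)$ be a partial field. Then $M_G$ is $P$-representable if and only if there is an additive map $\psi:\Z^2\to R$ with $\psi(S_G)\subseteq\Gamma$.
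\end{prop}

\begin{proof}
Given $\psi$, the matrix $A_\psi$ is a $P$-representation. Conversely, take a $P$-representation in standard form with respect to a basis containing $t$. The matroid $M_G/t=M(G)$ is regular, so it has a unique rescaling class. After rescaling and integral row operations, the matrix has the displayed form for some row $g$.

Every cycle $C$ is the unique cycle of some connected spanning subgraph. So $g\cdot C\in\Gamma$ if $h(C)\ne0$, and $g\cdot C=0$ otherwise. In particular $g$ vanishes on face boundaries, and so it factors through $h$.
\end{proof}

It follows that $M_G$ is representable over every field $k$ that is not a finite prime field. In characteristic zero this holds because $S_G$ is finite. In characteristic $p$, take $\psi(a,b)=a+b\theta$ with $\theta\in k-\F_p$; this vanishes on no primitive vector. Over $\F_p$, the matroid $M_G$ is representable exactly when the reduction of $S_G$ misses a point of $\PP^1(\F_p)$.

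\begin{proof}[Proof of Theorem \ref{thmF}(2)]
Let $G_n$ be the $n\times n$ toroidal grid, with $n\ge4$. It is $4$-connected of girth four, so $M(G_n)$ is $4$-connected \cite[Section 8.6]{Oxley}.

Consider a partition of the ground set of $M_{G_n}$. If both sides contain at least three edges, it has connectivity at least three, as this is already so in $M_{G_n}/t$. A set consisting of at most two edges, with or without $t$, is independent and coindependent, so its connectivity equals its size. Thus $M_{G_n}$ is $4$-connected.

For $0\le k<n$, going $k$ steps up and one step right, $n$ times over, traces a cycle of class $(1,k)$. A column has class $(0,1)$. Hence $M_{G_n}$ is not representable over $\F_p$ for any $p\le n$. But it is representable over $\F_p$ for all large $p$. So these matroids have infinitely many foundations.
\end{proof}

\subsection{Application to a conjecture of Pendavingh and van Zwam}
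Let $G$ be the quotient of the square grid $\Z^2$ by the lattice
\[
 \Lambda\ =\ \{(x,y)\mid x+2y\equiv0\bmod5\},
\]
which has the basis $u=(1,2)$, $v=(2,-1)$. The vertex set is $\Z/5$, with horizontal edges $\{i,i+1\}$ and vertical edges $\{i,i+2\}$. So $G$ is $K_5$, embedded in the torus with five quadrilateral faces, and $M_G$ has rank $5$ and $11$ elements. We identify the homology of the torus with $\Lambda$.

For $\psi(u)=\beta$ and $\psi(v)=1$, the matrix $A_\psi$ is equivalent to the following reduced matrix:
\[
\begin{array}{c|cccccc}
 &02&13&24&03&14&04\\\hline
 t&1&1&1&\beta+1&\beta+1&\beta+2\\
 01&1&0&0&1&0&1\\
 12&1&1&0&1&1&1\\
 23&0&1&1&1&1&1\\
 34&0&0&1&0&1&1
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{thmF}(1)]
A cycle of $K_5$ has at most five edges, so its class $(x,y)$ satisfies $|x|+|y|\le5$. Up to sign, the nonzero vectors of $\Lambda$ with this property are
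\[
 u,\quad v,\quad u+v=(3,1),\quad u-v=(-1,3),\quad u+2v=(5,0),\quad 2u-v=(0,5).
\]
They are the classes of the cycles $013$, $012$, $0123$, $0241$, $01234$ and $02413$, respectively. We may scale $\psi$ so that $\psi(v)=1$. By Proposition \ref{prop:torus}, $M_G$ is then representable over a partial field $(R,\Gamma)$ if and only if some $\beta\in R$ satisfies
\begin{equation}\label{eq:units}
 \beta,\quad\beta+1,\quad\beta-1,\quad\beta+2,\quad2\beta-1\ \in\ \Gamma.
\end{equation}
Over a field this excludes at most five values of $\beta$, so there is a solution whenever the field has at least seven elements. Over $\F_5$ take $\beta=2$, and over $\F_4$ take $\beta\notin\F_2$. Thus $M_G$ is representable over every field with at least four elements.

Suppose that $\beta\in\Q(\alpha)$ satisfies \eqref{eq:units} for $\Gamma=\gen{-1,\alpha,\alpha-1,\alpha+1,\alpha-2}$. The only constants in $\Gamma$ are $\pm1$, and neither is a solution. So $\beta$ defines a surjective map $\PP^1(\C)\to\PP^1(\C)$. The zeros and poles of the elements of $\Gamma$ lie among the five points $\infty,0,1,-1,2$. By \eqref{eq:units}, these five points must contain a preimage under $\beta$ of each of the six points $\infty,0,-1,1,-2,\tfrac12$. This is impossible, so $M_G$ is not representable over $\PP_4$.
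\end{proof}

\end{document}
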